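# The optimal symbol spaces for multilinear pseudo-differential operators of $S_{0,0}$-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Miyachi and Tomita characterized the weights whose bilinear $S_{0,0}$-type operators are bounded on Wiener amalgam spaces. They deduced sufficient conditions, of $L^q$ and weak $L^q$ type, for boundedness on Lebesgue spaces. We extend their characterization to $m$-linear operators and general sequence lattices, and obtain a necessary and sufficient condition on Lebesgue and local Hardy spaces. We then determine the largest rearrangement-invariant symbol space for every $m\ge2$ and all Lebesgue exponents. For $m=2$ it is strictly larger than their space whenever $1<q<2$. On certain critical hyperplanes it is not a Lorentz space.

## 1. Introduction

Fix $n\ge1$ and $m\ge2$. For $\xi=(\xi_1,\dots,\xi_m)\in\mathbb R^{mn}$ write $\bar\xi=\xi_1+\dots+\xi_m$, and set
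$$T_\sigma(f_1,\dots,f_m)(x)=(2\pi)^{-mn}\int e^{ix\cdot\bar\xi}\sigma(x,\xi)\prod_{j=1}^m\hat f_j(\xi_j)\,d\xi .$$
Boundedness always means an estimate for Schwartz inputs.

A *weight* is a bounded function $V:\mathbb Z^{mn}\to[0,\infty)$. Let $Q=[-\frac12,\frac12)^{mn}$. For smooth $\sigma$, let $|\sigma|_{V,K}$ be the least $C$ such that
$$|\partial^\alpha_{x,\xi}\sigma(x,\xi)|\le CV(\nu)\qquad(x\in\mathbb R^n,\ \xi\in\nu+Q,\ |\alpha|\le K).$$
The class $S^V_{0,0}$ consists of the $\sigma$ for which this is finite for all $K$. Put
$$B_V(A_1,\dots,A_m)(\mu)=\sum_{\bar\nu=\mu}V(\nu)\prod_{j=1}^m A_j(\nu_j).$$
Fix $\Phi\in C_c^\infty((-\frac12,\frac12)^{mn})$ equal to $1$ near the origin. For bounded complex $M$, the *lattice bump multiplier* is $\sigma_M=\sum_\nu M(\nu)\Phi(\cdot-\nu)$.

For $p,p_1,\dots,p_m\in(0,\infty]$ we use the condition
$$1/p\le 1/p_1+\dots+1/p_m \tag{1.1}$$
and the notation
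$$\rho_0=\max(p,2)',\qquad \rho_j=\min(p_j,2)\quad(1\le j\le m).$$

### 1.1. Known results

For $m=2$, Kato, Miyachi and Tomita [9] proved the following.

* **[9, Theorem 1.3].** For $V\not\equiv0$, all $T_\sigma$ with $\sigma\in S_{0,0}^V$ map $W^{p_1,q_1}\times W^{p_2,q_2}$ to $W^{p,q_0}$ if and only if (1.1) holds and $B_V:\ell^{q_1}\times\ell^{q_2}\to\ell^{q_0}$ is bounded.
* **[9, Theorem 1.4].** If $p_j\ge1$ and (1.1) holds, then boundedness of $B_V:\ell^{\rho_1'}\times\ell^{\rho_2'}\to\ell^{\rho_0}$ is sufficient for $L^{p_1}\times L^{p_2}\to h^p$.
* **[9, Proposition 1.5, Theorem 1.6].** For an explicit $q\in[1,4]$, it suffices that $V\in\ell^q$, or that finitely many of the functions $\sup_x|\partial^\alpha\sigma|$ lie in $L^q$. Weak $L^q$ suffices in part of the range $q\ge2$.

The exponent $q$ was shown to be sharp when equality holds in (1.1), in [2] and [9, §4.6]. For $L^2\times L^2\to L^1$, following [4], Slavíková [13] showed that $L^{4,\infty}$ is the weakest level-set condition on the derivatives of a multiplier, and that $n/2+\varepsilon$ derivatives suffice.

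For general $m$, the paper [10] treats $L^2$-based amalgam spaces and shows that $\ell^{2m/(m-1),\infty}$ suffices when all $\rho_j=2$; see also [5]. The power weights $\langle\nu\rangle^a$ are settled on all local Hardy spaces in [11]. The paper [12] transfers bilinear lattice bump multipliers to the torus.

To my knowledge, the optimal rearrangement-invariant condition was known only in the case treated in [13].

### 1.2. New results

A *sequence lattice* $X$ is given by a homogeneous, monotone functional $\|\cdot\|_X$ on $[0,\infty]$-valued functions on $\mathbb Z^n$ with these properties:

* a quasi-triangle inequality holds, and $0<\|\delta_0\|_X<\infty$;
* if $a_k\uparrow a$, then $\|a_k\|_X\uparrow\|a\|_X$ (the Fatou property);
* $\|a(\cdot-\tau)\|_X\le C\langle\tau\rangle^C\|a\|_X$ for $\tau\in\mathbb Z^n$.

For complex sequences we take the norm of $|a|$. Fix $\kappa\in C_c^\infty((-\frac34,\frac34)^n)$ with $\sum_{\mu\in\mathbb Z^n}\kappa(\cdot-\mu)=1$, and put
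$$\Box_\mu=\kappa(D-\mu),\qquad \|f\|_{W^p(X)}=\big\|\,\|(\Box_\mu f(x))_\mu\|_X\big\|_{L^p_x}.$$
Thus $W^p(\ell^q)=W^{p,q}$, and the next theorem contains [9, Theorem 1.3].

**Theorem A.** *Let $X_1,\dots,X_m,Y$ be sequence lattices and let $V\not\equiv0$. All $T_\sigma$ with $\sigma\in S^V_{0,0}$ are bounded from $\prod_jW^{p_j}(X_j)$ to $W^p(Y)$ if and only if (1.1) holds and $B_V:\prod_jX_j\to Y$ is bounded. In that case $\|T_\sigma\|\lesssim\|B_V\|\,|\sigma|_{V,K}$ for all smooth $\sigma$, with $K$ and the constant independent of $V$.*

From now on assume (1.1). Let each input space $Z_j$ be one of
$$L^{p_j}\ (1\le p_j\le\infty),\qquad bmo\ (p_j=\infty),\qquad h^{p_j}\ (0<p_j\le1).$$
In the last case let $Z_j^\circ=h^{p_j}(\mathbb T^n)$, defined in §3. In the other cases, and for $j=0$, let $Z_j^\circ=L^{\rho_j}(\mathbb T^n)$. Here $\mathbb T=\mathbb R/2\pi\mathbb Z$ has total measure one.

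Write $\nu_0=-\bar\nu$, and let $[V]$ be the best constant in
$$\sum_{\nu\in\mathbb Z^{mn}}V(\nu)\prod_{j=0}^m|\hat g_j(\nu_j)|\le[V]\prod_{j=0}^m\|g_j\|_{Z_j^\circ},\qquad g_j\in C^\infty(\mathbb T^n). \tag{1.2}$$
Below, $\|T_\sigma\|$ is the norm from $\prod_jZ_j$ to $L^p$ or to $h^p$. Either target may be used.

**Theorem B.** *All $T_\sigma$ with $\sigma\in S^V_{0,0}$ are bounded if and only if $[V]<\infty$. Moreover, with $K$ and the constants independent of $V$,*
$$\|T_\sigma\|\lesssim[V]\,|\sigma|_{V,K},\qquad \sup_{|M|\le V}\|T_{\sigma_M}\|\approx[V].$$

For the remaining results, each $Z_j$ is a Lebesgue space or $bmo$, so all $\rho_j$ lie in $[1,2]$. Define
$$\beta_j=1-\frac1{\rho_j},\qquad \theta=\min_{\substack{J\subset\{0,\dots,m\}\\ \#J\ge2}}\frac{\sum_{j\in J}\beta_j}{\#J-1},\qquad \frac1q=1-\theta. \tag{1.3}$$
Then $1\le q\le 2m/(m-1)$. For $m=2$ this is the exponent of [9].

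Let $V^*(1)\ge V^*(2)\ge\cdots$ be the decreasing rearrangement of $V$. Define a space $\mathfrak X$ as follows, where $j$ ranges over $0,\dots,m$.

| Case | Condition | Quasi-norm of $V$ in $\mathfrak X$ |
|---|---|---|
| (a) | no $\rho_j$ equals $1$ or $q$ | $\sup_k k^{1/q}V^*(k)$, that is, $\ell^{q,\infty}$ |
| (b) | no $\rho_j$ equals $1$, and some $\rho_j$ equals $q$ | $\sup_{N\ge1}\big(\sum_{N\le k\le N^2}k^{q'-2}V^*(k)^{q'}\big)^{1/q'}$ |
| (c) | exactly one $\rho_j$ equals $1$ | $\big(\sum_kk^{q'-2}V^*(k)^{q'}\big)^{1/q'}$, that is, $\ell^{q,q'}$ |
| (d) | at least two $\rho_j$ equal $1$ | $\sum_kV^*(k)$, that is, $\ell^1$ |

In case (b), $\ell^{q,q'}\subsetneq\mathfrak X\subsetneq\ell^{q,\infty}$. The sequences $k^{-1/q}(\log 2k)^{-1/q'}$ and $k^{-1/q}$ show that the inclusions are strict.

The following is the main result.

**Theorem C.** *With the supremum taken over all permutations $\pi$ of $\mathbb Z^{mn}$,*
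$$\sup_\pi\,[V\circ\pi]\approx\|V\|_{\mathfrak X}.$$
*If $V\in\mathfrak X$, then all operators with symbols in $S_{0,0}^V$ are bounded. If $V\notin\mathfrak X$, then for some $\pi$ the class $S_{0,0}^{V\circ\pi}$ contains a multiplier whose operator is unbounded.*

For symbols and for measurable functions $G$ on $\mathbb R^{mn}$, put
$$G_{\sigma,K}(\xi)=\sum_{|\alpha|\le K}\sup_x|\partial^\alpha_{x,\xi}\sigma(x,\xi)|,\qquad \|G\|_{\mathfrak L}=\Big\|\Big(\int_{k-1}^kG^*(t)\,dt\Big)_{k\ge1}\Big\|_{\mathfrak X}.$$
Let $r_*=\infty,\ q',\ q',\ 1$ in cases (a), (b), (c), (d), respectively.

**Corollary D.**

1. *For some $K$, we have $\|T_\sigma\|\lesssim\|G_{\sigma,K}\|_{\mathfrak L}$ for all smooth $\sigma$.*
2. *If this estimate holds for some $K$ with a rearrangement-invariant Banach function space $\mathcal E$ in place of $\mathfrak L$, then $\mathcal E\hookrightarrow\mathfrak L$.*
3. *It holds with $L^{q,r}$ if and only if $r\le r_*$. It fails for every $L^{\tilde q,r}$ with $\tilde q>q$.*
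4. *We have $\sup_{\#E\le N}\|T_{\sigma_{\mathbf 1_E}}\|\approx N^{1/q}$.*

**Corollary E.** *Let $s_*=mn/q-n\big(\sum_{j=1}^m1/p_j-1/p\big)$. For bounded multipliers $\sigma=\sigma(\xi)$, the estimate*
$$\|T_\sigma\|_{L^{p_1}\times\dots\times L^{p_m}\to L^p}\lesssim\|(I-\Delta)^{s/2}\sigma\|_{L^{q,r_*}(\mathbb R^{mn})}$$
*holds if $s>s_*$ and fails if $s<s_*$.*

We do not treat $s=s_*$, and we do not optimize $K$ for $x$-dependent symbols.

### 1.3. Comparison with [9]

For $m=2$, the paper [9] obtains weak $L^q$ exactly in case (a) with $q\ge2$, and $L^q$ otherwise. Theorem C and Corollary D therefore strictly enlarge its symbol space whenever $1<q<2$, and also in case (b) with $q=2$. In all other cases Theorem C shows that the sequence space of [9] is optimal.

For example, let $1/p=1/p_1+1/p_2\ge3/2$, so that $1/q=1/p-1$.

| Exponents | Condition in [9] | Optimal condition |
|---|---|---|
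| $p_1,p_2>1$ and $1/p>3/2$ | $\ell^q$ | $\ell^{q,\infty}$ |
| $p_1,p_2>1$ and $1/p=3/2$ | $\ell^2$ | $\sup_N\sum_{N\le k\le N^2}V^*(k)^2<\infty$ |
| $p_1=1<p_2<2$ | $\ell^{p_2}$ | $\ell^{p_2,p_2'}$ |

The gain cannot be obtained from [9, Theorem 1.4]. In the first row, the weight $\langle\nu_1\rangle^{-n/q}\mathbf 1_{\{\nu_1+\nu_2=0\}}$ lies in $\ell^{q,\infty}\setminus\ell^q$. By the converse of Hölder's inequality, its $B_V$ is unbounded on $\ell^{p_1'}\times\ell^{p_2'}$.

Theorem B also admits new weights with no decay. Let $1<p_1<2$, $p\le2$ and $V=\mathbf 1_E(\nu_1)\delta_0(\nu_2)$. Then $[V]<\infty$ exactly when $\|\hat g\|_{\ell^2(E)}\lesssim\|g\|_{p_1}$, that is, when $E$ is a $\Lambda(p_1')$ set. The condition in [9] forces $E$ to be finite.

**Sources of ideas.** The passage through amalgam spaces and the test functions of §2 come from [9]. The periodization in §3 is close to that in [12], and the last use of Khintchine's inequality there is the classical Orlicz–Paley–Sidon argument. The use of Paley's inequality to reach weak-type symbol conditions goes back to Hörmander's linear $L^p$–$L^q$ theorem [8].

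## 2. Proof of Theorem A

By the Aoki–Rolewicz theorem and the Fatou property, there is $0<\varepsilon\le\min(1,p,p_1,\dots,p_m)$ such that
$$\Big\|\sum_k a_k\Big\|^\varepsilon\lesssim\sum_k\|a_k\|^\varepsilon \tag{2.1}$$
for countable sums of nonnegative sequences in each of our lattices. The Fatou property also makes each lattice norm lower semicontinuous under pointwise convergence, which settles measurability. Let $L$ be a large integer depending on $n$, $\varepsilon$ and the lattices.

### Sampling

Take $\chi\in C_c^\infty((-1,1)^n)$ equal to $1$ on $\operatorname{supp}\kappa$. For $f\in\mathcal S$, expand $e^{ix\cdot\xi}\widehat{\Box_\mu f}(\xi)$ in a Fourier series on $\mu+[-\pi,\pi]^n$. This gives
$$\Box_\mu f(y)=\sum_{z\in\mathbb Z^n}\Box_\mu f(x+z)\,e^{i\mu\cdot(y-x-z)}\check\chi(y-x-z).$$
Hence
$$|\Box_\mu f(y)|\lesssim\langle x-y\rangle^Lf^\#_\mu(x),\qquad f_\mu^\#(x):=\sum_{z\in\mathbb Z^n}\langle z\rangle^{-L}|\Box_\mu f(x+z)|. \tag{2.2}$$
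For $r\ge\varepsilon$, (2.1) and Minkowski's inequality in $L^{r/\varepsilon}$ give
$$\big\|\,\|f^\#(x)\|_{X_j}\big\|_{L^r_x}\lesssim\|f\|_{W^r(X_j)}. \tag{2.3}$$

Using (2.2) for $|x-y|\le1$ and then (2.3), we get $\|f\|_{W^\infty(X_j)}\lesssim\|f\|_{W^{p_j}(X_j)}$. It follows that $\|f\|_{W^r(X_j)}\lesssim\|f\|_{W^{p_j}(X_j)}$ for all $r\ge p_j$. In proving sufficiency we may therefore increase the $p_j$ and assume equality in (1.1).

### Sufficiency

Let $K=L+m(L+n+1)$ and $|\sigma|_{V,K}\le1$. Put
$$V^+(\nu)=\sum_{\tau\in\{-1,0,1\}^{mn}}V(\nu+\tau),\qquad U_\nu=T_\sigma(\Box_{\nu_1}f_1,\dots,\Box_{\nu_m}f_m).$$
Since translations are bounded, $\|B_{V^+}\|\lesssim\|B_V\|$. The series $\sum_\nu U_\nu$ converges uniformly to $u=T_\sigma(f_1,\dots,f_m)$. We have
$$e^{-i\bar\nu\cdot y}U_\nu(y)=\int\mathcal K_\nu(y,y-y_1,\dots,y-y_m)\prod_je^{-i\nu_j\cdot y_j}\Box_{\nu_j}f_j(y_j)\,dy_j,$$
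where
$$\mathcal K_\nu(y,z)=(2\pi)^{-mn}\int e^{iz\cdot\eta}\sigma(y,\nu+\eta)\prod_j\chi(\eta_j)\,d\eta .$$
Integration by parts in $\eta$ gives
$$|\partial_{y,z}^\alpha\mathcal K_\nu(y,z)|\lesssim V^+(\nu)\prod_j\langle z_j\rangle^{-L-n-1}\qquad(|\alpha|\le L).$$
By (2.2), for all $x,y$ and $|\alpha|\le L$,
$$\big|\partial_y^\alpha\big(e^{-i\bar\nu\cdot y}U_\nu(y)\big)\big|\lesssim V^+(\nu)\langle x-y\rangle^{mL}\prod_j(f_j)^\#_{\nu_j}(x).$$
Now integrate by parts $L$ times in
$$\Box_\mu U_\nu(x)=e^{i\mu\cdot x}\int e^{-i(\mu-\bar\nu)\cdot y}\,\check\kappa(x-y)\,e^{-i\bar\nu\cdot y}U_\nu(y)\,dy$$
and sum over $\nu$. The result is
$$|\Box_\mu u(x)|\lesssim\sum_{\tau\in\mathbb Z^n}\langle\tau\rangle^{-L}B_{V^+}\big(f_1^\#(x),\dots,f_m^\#(x)\big)(\mu-\tau).$$
By (2.1) and the polynomial bound for translations in $Y$,
$$\|(\Box_\mu u(x))_\mu\|_Y\lesssim\|B_V\|\prod_j\|f_j^\#(x)\|_{X_j}.$$
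Hölder's inequality and (2.3) give the asserted estimate.

### Necessity

Choose $0\ne\phi\in\mathcal S(\mathbb R^n)$ with $\hat\phi\ge0$ supported in $[-\delta,\delta]^n$. Take $\delta\le1/(4m)$ so small that $\Phi=1$ on $[-\delta,\delta]^{mn}$ and $\phi$ has no zero in $[-\pi,\pi]^n$.

For $g_j\in C^\infty(\mathbb T^n)$, $\lambda\ge1$ and $f_j=\phi(\cdot/\lambda)g_j$, we have
$$T_{\sigma_M}(f_1,\dots,f_m)(x)=\phi(x/\lambda)^m\sum_\mu B_M(\hat g_1,\dots,\hat g_m)(\mu)\,e^{i\mu\cdot x}. \tag{2.4}$$
On $[-\frac14,\frac14]^n$ we have $\kappa=1$, and the other integer translates of $\kappa$ vanish there. So $\Box_\mu$ selects the $\mu$-th term of (2.4), and likewise of $f_j$.

Take $M=V$ and finitely supported $\hat g_j=A_j\ge0$. Boundedness of $T_{\sigma_V}$ gives
$$\lambda^{n/p}\|B_V(A_1,\dots,A_m)\|_Y\lesssim\prod_j\lambda^{n/p_j}\|A_j\|_{X_j}.$$
Setting $\lambda=1$ and using the Fatou property shows that $B_V$ is bounded. Letting $\lambda\to\infty$ gives (1.1). ∎

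## 3. Proof of Theorem B

We use two known facts.

* For $0<p\le2$, we have $W^{p,2}\hookrightarrow h^p$ ([6, Theorem 1.2]; see [9, Proposition 2.2]).
* For $0<r\le1$ and $N$ large, $\|f\|_{h^r}\approx\|\mathcal Mf\|_{L^r}$ (Goldberg [3]). Here $\varphi_t=t^{-n}\varphi(\cdot/t)$ and
$$\mathcal Mf=\sup\{|\varphi_t*f|:\ 0<t<1,\ \varphi\in C_c^\infty(B(0,1)),\ \|\varphi\|_{C^N}\le1\}.$$

For periodic $g$ we define $\|g\|_{h^r(\mathbb T^n)}=\|\mathcal Mg\|_{L^r(\mathbb T^n)}$. When the space in question is not a Hardy space, read $\mathcal Mf$ as $|f|$. In either case
$$\mathcal M(\psi f)(y)\lesssim\|\psi\|_{C^N(B(y,1))}\,\mathcal Mf(y), \tag{3.1}$$
because $\varphi_t*(\psi f)(y)=\tilde\varphi_t*f(y)$ with $\tilde\varphi(z)=\varphi(z)\psi(y-tz)$.

We also have $|\hat g(0)|\lesssim\|g\|_{Z_j^\circ}$. In the Hardy case, take $\varphi$ of integral one supported in $B(0,\frac18)$. Then $|\hat g(0)|\le\|\varphi*g\|_\infty$, and $|\varphi*g(y)|\lesssim\mathcal Mg(y')$ whenever $|y-y'|\le\frac18$.

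For bounded continuous $u$ we have $\|u\|_{L^p}\lesssim\|u\|_{h^p}$. So it suffices to prove upper bounds with target $h^p$ and lower bounds with target $L^p$.

### Sufficiency

For $0\le j\le m$ and nonnegative sequences, define
$$\|b\|_{X_j'}=\sup\Big\{\sum b|\hat g|:\ g\in C^\infty(\mathbb T^n),\ \|g\|_{Z_j^\circ}\le1\Big\},\qquad \|a\|_{X_j}=\sup_{\|b\|_{X_j'}\le1}\sum ab .$$
These are sequence lattices, by the bound for $\hat g(0)$ and by (3.1) with $\psi(y)=e^{i\tau\cdot y}$. By definition, $\|\hat g\|_{X_j}\le\|g\|_{Z_j^\circ}$.

With all other factors fixed, the left side of (1.2) has the form $\sum b|\hat g_j|$, and (1.2) is a bound for $\|b\|_{X_j'}$. We may therefore replace $|\hat g_j|$ by any $A_j\ge0$, and $\|g_j\|_{Z_j^\circ}$ by $\|A_j\|_{X_j}$. Do this successively for $j=1,\dots,m$. Since $Z_0^\circ$ is reflection invariant, we obtain
$$\|B_V\|_{X_1\times\dots\times X_m\to X_0'}\le[V].$$
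By Theorem A it remains to prove, for $f\in\mathcal S$ and bounded continuous $u$, that
$$\|f\|_{W^{p_j}(X_j)}\lesssim\|f\|_{Z_j},\qquad\|u\|_{h^p}\lesssim\|u\|_{W^p(X_0')}. \tag{3.2}$$

For the first estimate, put
$$g_x(y)=(2\pi)^n\sum_{k\in\mathbb Z^n}\check\kappa(x-y-2\pi k)f(y+2\pi k).$$
Then $|\hat g_x(\mu)|=|\Box_\mu f(x)|$. Apply (3.1) to each term. Use Hölder's inequality in $k$ if $\rho_j>1$, and subadditivity of $t^{\rho_j}$ otherwise. This gives
$$\|(\Box_\mu f(x))_\mu\|_{X_j}^{\rho_j}\le\|g_x\|_{Z_j^\circ}^{\rho_j}\lesssim\int_{\mathbb R^n}\langle x-y\rangle^{-n-1}\mathcal Mf(y)^{\rho_j}\,dy .$$
Young's inequality in $L^{p_j/\rho_j}$ proves the estimate. For $bmo$, use instead the John–Nirenberg bound $\sup_x\|f\|_{L^2(B(x,1))}\lesssim\|f\|_{bmo}$.

If $p\le2$, then $X_0'=\ell^2$, and the second estimate in (3.2) is the quoted embedding. If $p>2$, then $\rho_0=p'$, and the preceding argument gives $\|f\|_{W^{p'}(X_0)}\lesssim\|f\|_{p'}$. Hence, for $f\in\mathcal S$,
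$$\Big|\int u\bar f\Big|\le\sum_{\tau\in\{-1,0,1\}^n}\int\sum_\mu|\Box_\mu u|\,|\Box_{\mu+\tau}f|\lesssim\|u\|_{W^p(X_0')}\|f\|_{p'}.$$
Since $h^p=L^p$ in this range, (3.2) follows.

We have proved $\|T_\sigma\|\lesssim[V]\,|\sigma|_{V,K}$. In particular,
$$C_V:=\sup_{|M|\le V}\|T_{\sigma_M}\|\lesssim[V].$$

### Necessity

Suppose that $T_{\sigma_M}$ is bounded whenever $|M|\le V$. Consider the Banach space of sequences with unit ball $\{M:|M|\le V\}$. On this space the functional $M\mapsto\|T_{\sigma_M}\|$ is finite, homogeneous and quasi-subadditive. It is lower semicontinuous by Fatou's lemma. Baire's theorem gives $C_V<\infty$.

It remains to show $[V]\lesssim C_V$. By monotone convergence we may assume that $V$ has finite support.

Given $g_1,\dots,g_m$, put $f_j=\phi g_j$ and $c_\mu=B_V(|\hat g_1|,\dots,|\hat g_m|)(\mu)$. For any unimodular numbers $\epsilon_\mu$ there is $M$ with $|M|\le V$ and
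$$M(\nu)\prod_{j=1}^m\hat g_j(\nu_j)=\epsilon_{\bar\nu}V(\nu)\prod_{j=1}^m|\hat g_j(\nu_j)|.$$
Thus (2.4) with $\lambda=1$ yields
$$\Big\|\sum_\mu\epsilon_\mu c_\mu e^{i\mu\cdot x}\Big\|_{L^p(\mathbb T^n)}\lesssim C_V\prod_{j=1}^m\|f_j\|_{Z_j}.$$
If $p\le2$, Khintchine's inequality bounds $\|c\|_{\ell^2}$ by the right side, and we apply Cauchy–Schwarz. If $p>2$, choose $\epsilon_\mu$ with $\epsilon_\mu\hat g_0(-\mu)\ge0$ and integrate against $g_0$. In both cases
$$\sum_\mu c_\mu|\hat g_0(-\mu)|\lesssim C_V\|g_0\|_{\rho_0}\prod_{j=1}^m\|f_j\|_{Z_j}.$$

If $p_j\le2$, then $\|f_j\|_{Z_j}\lesssim\|g_j\|_{Z_j^\circ}$ by (3.1). If $p_j>2$, then $\|f_j\|_{Z_j}\lesssim\|g_j\|_\infty$. So (1.2) holds with constant $O(C_V)$, except that $L^\infty$ replaces $L^2$ for the indices with $p_j>2$.

For finitely supported $b\ge0$, duality and Khintchine's inequality give
$$\sup_{g\in C^\infty,\ \|g\|_\infty\le1}\sum b|\hat g|\ \ge\ \max_{\pm}\Big\|\sum_\mu\pm b(\mu)e^{-i\mu\cdot x}\Big\|_{L^1(\mathbb T^n)}\gtrsim\|b\|_{\ell^2}.$$
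Hence each $L^\infty$ norm can be replaced by an $L^2$ norm, one index at a time. ∎

## 4. Proof of Theorem C

We use Paley's inequality [14, Chapter XII, §5]: for $1<\rho\le2$ and $g$ on a torus of any finite dimension,
$$\sum_{i\ge0}\big(2^{i/\rho'}\hat g^*(2^i)\big)^\rho\approx\sum_{k\ge1}k^{\rho-2}\hat g^*(k)^\rho\lesssim\|g\|_\rho^\rho. \tag{4.1}$$
We also use repeatedly that any $m$ of the variables $\nu_0,\dots,\nu_m$ determine the remaining one.

### 4.1. A dyadic form of the norm

Put
$$H_V(N)=\sum_{k\le N}V^*(k)=\sup_{\#E\le N}\sum_{\nu\in E}V(\nu),\qquad w_l=2^{-\theta l}H_V(2^l)\quad(l\ge0).$$

**Lemma 1.** *We have $\|V\|_{\mathfrak X}\approx\|w\|_{\ell^\infty}$ in cases (a) and (d), and $\|V\|_{\mathfrak X}\approx\|w\|_{\ell^{q'}}$ in case (c). In case (b), for any fixed $C>1$ and $C'\ge0$,*
$$\|V\|_{\mathfrak X}\approx\sup_{a\in\mathbb N_0}\|w\|_{\ell^{q'}([a,\,Ca+C'])}.$$

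*Proof.* In case (d), $\theta=0$ and the claim is immediate. Otherwise $\theta>0$. Put $v_l=2^{l/q}V^*(2^l)$. By monotonicity,
$$\sum_{2^l\le k<2^{l+1}}k^{q'-2}V^*(k)^{q'}\lesssim v_l^{q'}\lesssim\sum_{2^{l-1}<k\le2^l}k^{q'-2}V^*(k)^{q'}.$$
An integer interval $[a,Ca+C']$ is covered by boundedly many intervals corresponding to any other admissible choice of $C,C'$. Similarly, $[N,4N^2]$ is covered by boundedly many intervals $[N_1,N_1^2]$. This proves the lemma with $v$ in place of $w$.

Next,
$$v_l\le w_l\le\sum_{i\le l}2^{-\theta(l-i)}v_i .$$
Young's inequality settles (a) and (c). In (b), for $l\ge a$, the terms with $i<a$ contribute $O(2^{-\theta(l-a)}\|v\|_\infty)$. Young's inequality applies to the remaining terms. ∎

In particular, $H_V\lesssim H_{V'}$ implies $\|V\|_{\mathfrak X}\lesssim\|V'\|_{\mathfrak X}$. Since $H_V$ is subadditive in $V$, the space $\mathfrak X$ is linear.

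**Lemma 2.** *In cases (a) and (b), let $J=\{j:\beta_j<\theta\}$ and $d=\#J-1$. Then $d\ge1$ and*
$$\sum_{j\in J}(\theta-\beta_j)=\theta,\qquad\text{that is,}\qquad\sum_{j\in J}\beta_j=d\theta. \tag{4.2}$$

*Proof.* By (1.3), $\sum_{j\in J'}(\theta-\beta_j)\le\theta$ whenever $\#J'\ge2$, with equality for some $J'$. If $\#J'\le1$, the inequality is strict, because $\theta$ and all $\beta_j$ are positive. The sum is largest for $J'=J$. ∎

### 4.2. The upper bound

We show $[V]\lesssim\|V\|_{\mathfrak X}$. Normalize $\|g_j\|_{\rho_j}=1$, and let $\Lambda$ denote the left side of (1.2).

**Case (d).** Since $|\hat g_j|\le1$, we have $\Lambda\le\|V\|_{\ell^1}$.

**Case (c).** Let $\rho_{j_0}=1$. By (1.3), $q=\min_{j\ne j_0}\rho_j\in(1,2]$. The tensor product $g=\bigotimes_{j\ne j_0}g_j$ has $\|g\|_{L^q(\mathbb T^{mn})}\le1$. Use $(\nu_j)_{j\ne j_0}$ as coordinates, and bound $|\hat g_{j_0}|$ by $1$. The rearrangement inequality [7, Chapter X], Hölder's inequality and (4.1) give
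$$\Lambda\le\sum_kV^*(k)\hat g^*(k)\le\|V\|_{\mathfrak X}\Big(\sum_kk^{q-2}\hat g^*(k)^q\Big)^{1/q}\lesssim\|V\|_{\mathfrak X}.$$

**Cases (a) and (b).** Let $J$ and $d$ be as in Lemma 2, and let $R=\{0,\dots,m\}\setminus J$.

List the nonzero Fourier coefficients of $g_j$ by decreasing modulus. Let $E_{j,i}$ be the set of frequencies with rank in $[2^i,2^{i+1})$, and put $a_{j,i}=2^{\beta_ji}\hat g_j^*(2^i)$. By (4.1),
$$\#E_{j,i}\le2^i,\qquad|\hat g_j|\le a_{j,i}2^{-\beta_ji}\ \text{ on }E_{j,i},\qquad\|a_j\|_{\ell^2}\le\|a_j\|_{\ell^{\rho_j}}\lesssim1.$$
Write $\Lambda=\sum_{\mathbf i}\Lambda_{\mathbf i}$, where $\mathbf i=(i_0,\dots,i_m)$ and $\Lambda_{\mathbf i}$ contains the terms with $\nu_j\in E_{j,i_j}$ for all $j$. Put
$$I=\max_{j\in J}i_j,\qquad I^+=\max_{0\le j\le m}i_j .$$

*Step 1: the terms with $I^+>2I$.* The sum $\Lambda_{\mathbf i}$ has at most $2^{\sum_ji_j-I^+}$ terms. Since $\beta_j\ge\theta$ on $R$, (4.2) gives
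$$\Lambda_{\mathbf i}\lesssim\|w\|_\infty\,2^{\sum_j(\theta-\beta_j)i_j-\theta I^+}\le\|w\|_\infty\,2^{-\theta(I^+-I)}\le\|w\|_\infty\,2^{-\theta I^+/2}.$$
At most $(I^++1)^{m+1}$ indices $\mathbf i$ share a given value of $I^+$. These terms therefore total $O(\|w\|_\infty)=O(\|V\|_{\mathfrak X})$.

*Step 2: the terms with $I^+\le2I$.* Fix $(i_j)_{j\in J}$, and put $D=\sum_{j\in J}(I-i_j)$. We treat all variables in $R$ together. Let
$$A(\nu_R)=\prod_{j\in R}|\hat g_j(\nu_j)|\,\mathbf 1_{\bigcup_{i\le2I}E_{j,i}}(\nu_j),\qquad\rho=\min_{j\in R}\rho_j,\qquad\beta=1/\rho'.$$
The support of $A$ has at most $2^{m(2I+1)}$ points. Also, $A$ is dominated by the moduli of the Fourier coefficients of $\bigotimes_{j\in R}g_j$, a function of $L^\rho$ norm at most one. Applying (4.1) to this tensor product gives sets $P_l$ and numbers $b_l\ge0$ with
$$A\le\sum_{l=0}^{m(2I+1)}b_l2^{-\beta l}\mathbf 1_{P_l},\qquad\#P_l\le2^l,\qquad\|b\|_{\ell^\rho}\lesssim1,$$
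uniformly in $I$. If $R$ is empty, we keep only the term $l=0$, with $b_0=1$.

The number of $\nu$ with $\nu_j\in E_{j,i_j}$ for $j\in J$ and $\nu_R\in P_l$ is at most
$$2^{\sum_{j\in J}i_j-I+l}=2^{dI-D+l}.$$
By (4.2), $\theta(dI-D)-\sum_{j\in J}\beta_ji_j=-\sum_{j\in J}(\theta-\beta_j)(I-i_j)$. So the contribution of our fixed $(i_j)_{j\in J}$ is at most
$$\Big(\prod_{j\in J}a_{j,i_j}2^{-(\theta-\beta_j)(I-i_j)}\Big)\sum_{l=0}^{m(2I+1)}b_l\,2^{-(\beta-\theta)l}\,w_{dI-D+l}. \tag{4.3}$$

We claim that the sum over $l$ is $O((1+D)\|V\|_{\mathfrak X})$.

* In case (a), either $R$ is empty or $\beta>\theta$. The sum is then $O(\|w\|_\infty)$.
* In case (b), $\beta=\theta$ and $\rho=q$. Apart from at most $D$ values, the indices $dI-D+l$ lie in $[I,3mI+m]$. Hölder's inequality and Lemma 1 prove the claim.

*Step 3: summation.* Put $t_j=I-i_j\ge0$ for $j\in J$, and let $a_{j,i}=0$ for $i<0$. Since $\#J\ge2$, Cauchy–Schwarz gives
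$$\sum_I\prod_{j\in J}a_{j,I-t_j}\lesssim1$$
uniformly in $(t_j)$. Since $\beta_j<\theta$ on $J$,
$$\sum_{(t_j)}\Big(1+\sum_{j\in J}t_j\Big)\prod_{j\in J}2^{-(\theta-\beta_j)t_j}<\infty .$$
Summing (4.3) gives $\Lambda\lesssim\|V\|_{\mathfrak X}$.

### 4.3. The lower bound

Put $[V]^\sharp=\sup_\pi[V\circ\pi]$. Our test functions depend only on the first coordinate of $\mathbb T^n$, so we regard their frequencies as integers.

Let $F_N$ be the Fejér kernel with coefficients $(1-|k|/N)_+$. It satisfies
$$\|F_N\|_\rho\le N^{1/\rho'},\qquad 0\le F_N(t)\lesssim\min\big(N,\,1/(Nt^2)\big)\quad(|t|\le\pi).$$

We can choose distinct lattice points $z_1,z_2,\dots$ with $V(z_k)\ge\frac12V^*(k)$. Therefore, for any finite nested family of finite sets $\Omega_l$, there is a permutation $\pi$ with
$$\sum_{\nu\in\Omega_l}V(\pi\nu)\ge\tfrac12H_V(\#\Omega_l)\quad\text{for all }l. \tag{4.4}$$

In cases (a) and (b), take $J$ from Lemma 2. In case (c), let $J$ consist of the one index with $\rho_j=1$. In case (d), let it consist of two such indices. With $d=\#J-1$, we always have $\sum_{j\in J}\beta_j=d\theta$.

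Let $N=2^I$ with $I\ge0$, and take $g_j=F_{2mN}$ for $j\in J$. Their coefficients are at least $\frac12$ on $[-mN,mN]$, and
$$\prod_{j\in J}\|g_j\|_{\rho_j}\lesssim2^{\theta dI}.$$

**First test: cases (a), (b), (d).** Take $g_j=1$ for $j\notin J$. Let $d$ of the variables indexed by $J$ range over $\{1,\dots,N\}$, and set $\nu_j=0$ for $j\notin J$. The remaining variable has modulus at most $mN$. This gives $2^{dI}$ points on which $\prod_j|\hat g_j(\nu_j)|\gtrsim1$.

By (4.4), $w_{dI}\lesssim[V]^\sharp$. Since $d\ge1$ and $H_V$ is nondecreasing,
$$\|w\|_\infty\lesssim[V]^\sharp. \tag{4.5}$$
This settles (a) and (d).

**Second test: cases (b), (c).** There is $j_*\notin J$ with $\rho_{j_*}=q$. For $b_0,\dots,b_I\ge0$ take
$$g_{j_*}=\sum_{l=0}^Ib_l2^{-\theta l}F_{2^{l+1}},$$
and let $g_j=1$ for $j\notin J\cup\{j_*\}$. For $|t|\approx2^{-h}$, $h\ge0$, the pointwise bound for the Fejér kernel gives
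$$2^{-h/q}g_{j_*}(t)\lesssim\sum_lb_l\min\big(2^{(l-h)/q},\,2^{(h-l)(2-1/q)}\big)\le\sum_lb_l2^{-|l-h|/q}.$$
By Young's inequality, $\|g_{j_*}\|_q\lesssim\|b\|_{\ell^q}$.

For $0\le l\le I$ define $\Omega_l$ as follows. Let $d$ fixed variables indexed by $J$ range over $\{1,\dots,N\}$, let $\nu_{j_*}$ range over $\{1,\dots,2^l\}$, and set the variables outside $J\cup\{j_*\}$ equal to zero. The remaining variable has modulus at most $(d+1)N\le mN$. The sets $\Omega_l$ are nested, $\#\Omega_l=2^{dI+l}$, and
$$\prod_{j=0}^m|\hat g_j(\nu_j)|\gtrsim\sum_{l=0}^Ib_l2^{-\theta l}\mathbf 1_{\Omega_l}(\nu).$$
By (4.4), $\sum_lb_lw_{dI+l}\lesssim[V]^\sharp\|b\|_{\ell^q}$. Hence
$$\|w\|_{\ell^{q'}([dI,\,(d+1)I])}\lesssim[V]^\sharp. \tag{4.6}$$

In case (c), $d=0$, and we let $I\to\infty$.

In case (b), $d\ge1$. Given $a\in\mathbb N_0$, take $I=\lceil a/d\rceil$. All but at most $d$ integers of $[a,(1+1/d)a]$ lie in $[dI,(d+1)I]$. So (4.5), (4.6) and Lemma 1 give $\|V\|_{\mathfrak X}\lesssim[V]^\sharp$.

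Together with §4.2, this proves $[V]^\sharp\approx\|V\|_{\mathfrak X}$ in all cases.

### 4.4. A single bad rearrangement

Let $V\notin\mathfrak X$. We construct $\pi$ as an increasing union of finite partial injections.

At stage $k$, set $V$ equal to zero on the range already used. The resulting weight is still outside $\mathfrak X$. By §4.3, there are a finite set $\Omega$ and an injection $\iota$ of $\Omega$ into the unused range such that $[(V\circ\iota)\mathbf 1_\Omega]>k$.

The functional $[\,\cdot\,]$ is translation invariant, as one sees by modulating the $g_j$. We may therefore move $\Omega$ off the domain already used, and adjoin $\iota$. Then adjoin at most two more pairs, so that the $k$-th point in a fixed enumeration of $\mathbb Z^{mn}$ lies in both the domain and the range.

The union is a permutation with $[V\circ\pi]=\infty$. By the necessity argument of §3, some $T_{\sigma_M}$ with $|M|\le V\circ\pi$ is unbounded. If instead $V\in\mathfrak X$, boundedness follows from §4.2 and Theorem B. ∎

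## 5. Proofs of the corollaries

### Corollary D

(1) Let $K_0$ be the integer from Theorem B. Put $G=G_{\sigma,K_0+mn}$, and assume $\|G\|_{\mathfrak L}<\infty$. The $L^1$ Sobolev inequality on a cube gives
$$V(\nu):=\max_{|\alpha|\le K_0}\ \sup_{x\in\mathbb R^n,\ \xi\in\nu+Q}|\partial^\alpha\sigma(x,\xi)|\lesssim\int_{\nu+Q}G .$$
Thus $V$ is bounded and $H_V(N)\lesssim\int_0^NG^*$. By Lemma 1, $\|V\|_{\mathfrak X}\lesssim\|G\|_{\mathfrak L}$. Since $|\sigma|_{V,K_0}\le1$, Theorems B and C give the estimate.

(2) For finitely supported $V$ let $\tilde V=\sum_\nu V(\nu)\mathbf 1_{\nu+Q}$. If $|M|\le V$, then $G_{\sigma_M,K}\lesssim\tilde V$. Apply the assumed estimate to all such $M$, for all rearrangements of $V$. Theorems B and C give
$$\|V\|_{\mathfrak X}\lesssim\|\tilde V\|_{\mathcal E}. \tag{5.1}$$
Given $G\in\mathcal E$, choose $V$ with $V^*(k)=\int_{k-1}^kG^*$ for $k\le N$ and $V^*(k)=0$ for $k>N$. By concavity, $\int_0^t\tilde V^*\le\int_0^tG^*$ for all $t>0$. This majorization implies $\|\tilde V\|_{\mathcal E}\le\|G\|_{\mathcal E}$ [1, Chapter 2, Theorem 4.6]. Now let $N\to\infty$.

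(3) If $q=1$, then $\mathfrak L=L^1$. If $q>1$, then $\int_0^1G^*\lesssim\|G\|_{L^{q,\infty}}$, and $\int_{k-1}^kG^*\le G^*(k-1)$ for $k\ge2$. In either case $L^{q,r}\hookrightarrow L^{q,r_*}\hookrightarrow\mathfrak L$ for $r\le r_*$.

The derivation of (5.1) applies to every Lorentz quasi-norm. The sequence $V^*(k)=k^{-1/q}\mathbf 1_{\{k\le N^2\}}$ then gives $(\log N)^{1/r_*}\lesssim(\log N)^{1/r}$, so $r\le r_*$. The relation $\|\mathbf 1_E\|_{\mathfrak X}\approx(\#E)^{1/q}$ rules out $\tilde q>q$.

(4) By the same relation and Theorems B and C, the supremum of $\|T_{\sigma_M}\|$ over $|M|\le\mathbf 1_E$ and $\#E\le N$ is comparable to $N^{1/q}$. By binary expansion, each such $M$ has the form
$$M=\sum_{a=0}^3i^a\sum_{k\ge1}2^{-k}\mathbf 1_{E_{a,k}},\qquad E_{a,k}\subset E.$$
Since $\|\cdot\|^{\min(1,p)}$ is subadditive, the supremum over indicator functions has the same order. ∎

### Corollary E

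Put $\omega=n\big(\sum_j1/p_j-1/p\big)$ and $\mathcal E=L^{q,r_*}$. This space is normable and translation invariant. For Lebesgue spaces, dilation gives
$$\|T_{\sigma(\lambda\,\cdot)}\|=\lambda^{-\omega}\|T_\sigma\|. \tag{5.2}$$

Let $\sigma=\sum_{k\ge0}\sigma_k$ be an inhomogeneous Littlewood–Paley decomposition, with $\hat\sigma_k$ supported in $B(0,2^{k+1})$. The partial sums converge boundedly almost everywhere, so the corresponding operators converge pointwise on Schwartz inputs.

The function $\sigma_k(2^{-k}\cdot)$ has spectrum in $B(0,2)$. Each of its derivatives is therefore its convolution with a fixed Schwartz function. Corollary D and (5.2) give
$$\|T_{\sigma_k}\|\lesssim2^{-k\omega}\|\sigma_k(2^{-k}\cdot)\|_{\mathcal E}=2^{ks_*}\|\sigma_k\|_{\mathcal E}\lesssim2^{k(s_*-s)}\|(I-\Delta)^{s/2}\sigma\|_{\mathcal E}.$$
For $s>s_*$, summing the $\min(1,p)$-th powers proves the estimate.

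Conversely, take $0\ne\Psi\in\mathcal S(\mathbb R^{mn})$ with $\hat\Psi$ supported in an annulus, and let $\sigma=\Psi(\lambda\,\cdot)$ with $\lambda\ge1$. Then
$$\|T_\sigma\|=\lambda^{-\omega}\|T_\Psi\|>0,\qquad\|(I-\Delta)^{s/2}\sigma\|_{\mathcal E}\lesssim\lambda^{s-mn/q}.$$
Letting $\lambda\to\infty$ shows that $s\ge s_*$ is necessary. ∎

## References

1. C. Bennett and R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
2. E. Buriánková, L. Grafakos, D. He and P. Honzík, *The lattice bump multiplier problem*, Studia Math. 262 (2022), 225–240.
3. D. Goldberg, *A local version of real Hardy spaces*, Duke Math. J. 46 (1979), 27–42.
4. L. Grafakos, D. He and L. Slavíková, *$L^2\times L^2\to L^1$ boundedness criteria*, arXiv:1802.09400.
5. L. Grafakos, D. He, P. Honzík and B. J. Park, *Initial $L^2\times\cdots\times L^2$ bounds for multilinear operators*, arXiv:2010.15312.
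6. W. Guo, H. Wu, Q. Yang and G. Zhao, *Characterization of inclusion relations between Wiener amalgam and some classical spaces*, J. Funct. Anal. 273 (2017), 404–443.
7. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
8. L. Hörmander, *Estimates for translation invariant operators in $L^p$ spaces*, Acta Math. 104 (1960), 93–140.
9. T. Kato, A. Miyachi and N. Tomita, *Boundedness of bilinear pseudo-differential operators of $S_{0,0}$-type in Wiener amalgam spaces and in Lebesgue spaces*, arXiv:2103.11283.
10. T. Kato, A. Miyachi and N. Tomita, *Boundedness of multilinear pseudo-differential operators of $S_{0,0}$-type in $L^2$-based amalgam spaces*, arXiv:1908.11641.
11. T. Kato, A. Miyachi and N. Tomita, *Boundedness of multilinear pseudo-differential operators with symbols in the Hörmander class $S_{0,0}$*, arXiv:2105.14667.
12. T. Kato, A. Miyachi and N. Tomita, *Notes on bilinear lattice bump Fourier multipliers*, arXiv:2109.08859.
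13. L. Slavíková, *Bilinear Fourier multipliers and the rate of decay of their derivatives*, arXiv:1909.10052.
14. A. Zygmund, *Trigonometric Series*, Vol. II, 2nd ed., Cambridge University Press, 1959.
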